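\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}_{c^{(0)}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\mathop{\rm avg}\nolimits}

\begin{document}
\title{Siphons and global attraction in infinite\\ stochastic reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let molecules perform independent random walks on $\Z^d$ and react according to a
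complex balanced mass-action network. We prove a Global Attractor Theorem for this
infinite particle system. From every ergodic initial law with an $L\log L$ moment in
which no siphon is empty, it converges to the Poisson product measure of the positive
steady state. The jump rates of the species may be arbitrary if every conserved unit
occurs as a free species, or if no siphon is relevant. The network may be arbitrary if
the jump rates differ by a factor less than $1+1/d$. There is no restriction on the
dimension or on the order of the reactions.

\vskip 0.3cm

\noindent \textbf{Keywords:} chemical reaction systems, siphon, Global Attractor
Conjecture, reaction--diffusion master equation, relative entropy
\end{abstract}

\section{Introduction}

A ``siphon'' is a set of species that cannot be replenished once all of its members
are gone. Siphons index the boundary steady states of a reaction network \cite{ADS},
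and Shiu and Sturmfels \cite{SS} showed how to compute those that are compatible with
given initial concentrations. Their motivation was the Global Attractor Conjecture
\cite{TDS,Horn}, which says that in a complex balanced system no siphon empties and
every positive trajectory tends to a positive steady state. For the differential
equations of a well-mixed reactor, proofs are now available in recent preprints
\cite{Craciun,OpenAI}; see \cite{LH} for an account.

The present paper takes up the same question for the molecules themselves. They
move as random walks on a lattice and react when they share a site. This model is known
as the reaction--diffusion master equation, or the reaction--diffusion process
\cite{Chen}. We let the volume tend to infinity first, and time afterwards. The reactor
is then never well mixed, the densities obey no closed equation, and every boundary
steady state gives an invariant measure. We show that the system nevertheless selects the
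positive steady state. The precise statement is Theorem~\ref{thm:Main}.

The closest earlier results concern one species. Ding, Durrett and Liggett \cite{DDL}
proved ergodicity of reversible reaction--diffusion processes, and Mountford
\cite{Mountford} treated such processes with an absorbing empty state. Their models
are attractive and have no conservation law, and networks in general have neither
property. For reaction--diffusion equations, Fellner and Tang \cite{FT} proved
convergence on bounded domains in the absence of boundary steady states, and Gallay
and Slijep\v{c}evi\'c \cite{GS} used localized entropies to treat one reaction on the
whole line. Our proof does not use the deterministic conjecture. It borrows three
classical ideas: weighted sums of entropies of nested boxes, due to Fritz
\cite{Fritz} following Holley and Stroock \cite{HS}; the passage from Dirichlet forms
to local equilibrium \cite{GPV}; and Moser's logarithmic estimate \cite{Moser}.

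In Section 2 we define the model and state the theorem. Section 3 contains a local
entropy inequality that survives conditioning on rare events. It is used in Section 4
to show that, on large scales, the system looks like a field of steady states.
Theorem~\ref{thm:NoCoexistence} says that such a field cannot be positive in one
region and have an empty siphon in another. Unequal jump rates are the main difficulty
here, since the conserved densities then do not satisfy the heat equation and might
vanish along a surface between the two regions. In Section 6 we deduce that a large
droplet of the positive steady state spreads forever with high probability, and that
such droplets do appear.

We close the Introduction with three examples. All are reversible and have deficiency
zero, so they are complex balanced for all rate constants.

\begin{example}\label{ex:1}
In the autocatalytic reaction $A+2B \leftrightarrows 3B$, the set $\{B\}$ is a siphon.
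An isolated molecule of $B$ is inert, and in dimension $d\ge3$ a few of them may never
meet. By Theorem~\ref{thm:Main}, any positive density of $B$ brings the whole lattice to
the positive steady state, whatever the two jump rates are. \qed
\end{example}

\begin{example}\label{ex:2}
The receptor--ligand model of \cite[Example 1.1]{SS} is the cycle
$$2A+C \,\leftrightarrows\, A+D \,\leftrightarrows\, E \,\leftrightarrows\, B+C
\,\leftrightarrows\, 2A+C~.$$
One of the siphons $\{A,B,E\}$ and $\{A,C,E\}$ is relevant for each positive initial
condition. The conserved quantities $A+2B+D+2E$ and $C+D+E$ count receptors and
ligands, which occur as the free species $A$ and $C$. Hence Theorem~\ref{thm:Main} applies
for all choices of the five jump rates. \qed
\end{example}

\begin{example}\label{ex:3}
For the network $\,2B\leftrightarrows 3B$, $\,B+X\leftrightarrows B+Y$, every state without
$B$ is steady. The boundary steady states thus form a continuum, and the free energy
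stored in $X$ and $Y$ could pay for the removal of $B$. So the decrease of free
energy does not by itself prevent extinction. Theorem~\ref{thm:Main} rules it out
for all jump rates. \qed
\end{example}

\section{Reaction networks, siphons, and random walks}

A {\em reaction network} $G$ on $s$ species is a finite set of reactions $y\to y'$,
where $y,y'\in\N^s$, with rate constants $\kappa_{yy'}>0$. We assume throughout that $G$
is {\em complex balanced}: some $c\in\R^s_{>0}$ satisfies
$\sum_{y'}\kappa_{yy'}c^y=\sum_{y'}\kappa_{y'y}c^{y'}$ for all $y$. As in \cite{SS}, the
span of the vectors $y'-y$ is $L_{\rm stoi}$, its orthogonal complement is $L_{\rm cons}$,
the rows of the matrix $\A$ are a basis of $L_{\rm cons}$, and
$\cP=\{c\in\R^s_{\ge0}:\A c=\A c^{(0)}\}$. A non-empty set $Z$ of species is a {\em siphon}
if every reaction with a product in $Z$ has a reactant in $Z$. It is
{\em $c^{(0)}$-relevant} if some point of $\cP$ vanishes on $Z$.

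Fix $c^{(0)}\in\R^s_{\ge0}$ whose zero set contains no siphon. The missing species can
then be ordered so that each is produced by a reaction whose reactants are present or
come earlier. In particular $\cP$ has a positive point. By Horn and Jackson \cite{HJ},
each such polyhedron has exactly one positive steady state, which we denote by $c^*$.
Moreover, all positive steady states are complex balanced, and they form the set
$\cE_+=\{c>0:\log c-\log c^*\in L_{\rm cons}\}$. This is the positive part of the
binomial variety
$$\cE~=~\bigl\{\,c\in\R^s_{\ge0}\,:\,(c/c^*)^y=(c/c^*)^{y'}
\hbox{ for all reactions } y\to y'\,\bigr\}~.$$
We put $\cE_0=\cE\setminus\cE_+$. An {\em extreme law} is a generator of an extreme ray
of the cone $L_{\rm cons}\cap\R^s_{\ge0}$.

\begin{lem}\label{lem:boundary}
The zero set of a point $c\in\cE_0$ is a siphon. If $c$ also lies in the closure of
$\cE_+$, then $w\cdot c=0$ for some extreme law $w$. In particular,
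$\overline{\cE_+}\cap\cP=\{c^*\}$.
\end{lem}

\begin{proof}
The first claim holds because $c^{y'}=0$ implies $c^y=0$. Let $c_n\to c$ with
$c_n\in\cE_+$. The vectors $\log c^*-\log c_n\in L_{\rm cons}$ are unbounded, bounded
below, and bounded on the support of $c$. A limit of their directions is a non-zero
vector in $L_{\rm cons}\cap\R^s_{\ge0}$ that is orthogonal to $c$. Write it as a sum of
extreme laws. The last claim follows from $w\cdot c^*>0$.
\end{proof}

We now define the particle system on the torus $\T_N=(\Z/N\Z)^d$. A configuration
$\eta$ assigns a vector $\eta(x)\in\N^s$ of molecule counts to each site. There are two
kinds of {\em transitions}. The reaction $y\to y'$ occurs at $x$ at rate
$\kappa_{yy'}\prod_a \eta_a(x)!/(\eta_a(x)-y_a)!$ if $\eta(x)\ge y$. Each molecule of
species $a$ jumps to each neighboring site at rate $D_a>0$. We write $r_e(\eta)$ for the
rate of the transition $e$ and $\eta^e$ for its result, and we put $\D={\rm diag}(D_a)$.
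Under the law $\nu_c$, the $\eta_a(x)$ are independent Poisson variables with means $c_a$.
For $c\in\cE_+$ this law is invariant under the reactions at any one site \cite{ACK}
and under the jumps across any one edge. The whole system is itself a complex balanced
network, so it does not explode \cite{ACKK}.

Let $\mu$ be the law of a translation invariant, ergodic configuration $\omega$ on
$\Z^d$ with
$$\E\,\omega(0)=c^{(0)}\qquad\hbox{and}\qquad
\E\,|\omega(0)|\log(1+|\omega(0)|)<\infty~.$$
Restrict $\omega$ to $\{1,\dots,N\}^d$, wrap it around $\T_N$, and shift it uniformly at
random. Let $\mu^N_t$ be the law at time $t$ of the process started in this way.

We call $G$ {\em atomic} if, after renumbering the species, $L_{\rm cons}$ has a basis
$w^1,\dots,w^k$ with entries in $\{0\}\cup[1,\infty)$ such that $w^i_j=\delta_{ij}$ for
$i,j\le k$. Typically $w^i_a$ counts the units of type $i$ in a molecule of species $a$,
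and species $i$ is the free unit. Our main result is the following.

\begin{thm}\label{thm:Main}
Let $G$ be complex balanced, let $d\ge1$, and suppose that the zero set of $c^{(0)}$
contains no siphon. Assume one of the following:
\begin{enumerate}
\item[{\rm (A)}] $G$ is atomic;
\item[{\rm (B)}] $G$ has no $c^{(0)}$-relevant siphon;
\item[{\rm (C)}] $\max D_a<(1+\frac1d)\min D_a$ on the support of each extreme law.
\end{enumerate}
Then, for every finite set $W\subset\Z^d$,
$$\lim_{t\to\infty}\,\limsup_{N\to\infty}\,
\bigl\|\,\mu^N_t|_W-\nu_{c^*}|_W\bigr\|_{\rm TV}~=~0~.$$
\end{thm}

The jump rates are arbitrary in (A) and (B). If $\dim L_{\rm cons}\le1$, then (A) or
(C) holds automatically. The hypothesis on $c^{(0)}$ is necessary, because an empty siphon
stays empty. The theorem implies convergence for every process on $\Z^d$ that is a
subsequential limit of the finite systems; we do not need such a limit to be unique.

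From now on, $|\cdot|$ is the $\ell^1$-norm on vectors of concentrations and the maximum
norm on positions. The cube with center $z$ and radius $r$ is $B(z,r)$, and $B_r=B(0,r)$.
Constants $C$ may depend on $G$, $\D$, $d$ and $\mu$. We omit roundings to integers.

\section{Entropy in a box}

Fix $c'\in\cE_+$ and put $\nu=\nu_{c'}$. If the marginal of a law on a box $\Lambda$ has
density $f$ with respect to $\nu$, then its entropy and its Dirichlet form are
$$H_\Lambda=\E_\nu f\log f,\qquad
\cD_\Lambda=\sum_{e\ {\rm inside}\ \Lambda}
\E_\nu\Bigl[r_e(\eta)\bigl(\sqrt{f(\eta^e)}-\sqrt{f(\eta)}\,\bigr)^2\Bigr].$$
By convexity, both increase with $\Lambda$. The Horn--Jackson function is
$$h(c|c')~=~\sum_a\bigl(c_a\log(c_a/c'_a)-c_a+c'_a\bigr)
~\ge~\sum_a\bigl(\sqrt{c_a}-\sqrt{c'_a}\,\bigr)^2 .$$
We have $H_\Lambda\ge\sum_{x\in\Lambda}h(\E\,\eta(x)|c')$, so the expected number of
molecules in $\Lambda$ is at most $H_\Lambda+O(|\Lambda|)$. Unless stated otherwise,
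$c'=c^*$ and $h(c)=h(c|c^*)$.

\begin{prop}\label{prop:local}
Fix $c'\in\cE_+$ and $q\ge1$. Let $\ell$ be sufficiently large, $N\ge3\ell^2$, and
$0\le t_1-t_0\le\ell^2$. Let $P$ be the law of the process from any initial law, and let
$Q=P(\,\cdot\,|E)$, where $P(E)\ge\ell^{-q}$. Suppose that, on the event $E$, we have
$|\eta_t(x)|\le\ell^q$ for $x\in B(z,\ell^2+1)$ and $t_0\le t\le t_1$. Let $H_n(t)$ and
$\cD_n(t)$ refer to the $Q$-law of $\eta_t$ on $B(z,n)$. Then, for $n\le\ell^2-\ell$,
$$H_n(t_1)+\int_{t_0}^{t_1}\!\cD_n\,dt~\le~
Ce^{n/\ell}\Bigl(\,\frac1\ell\sum_{j=0}^{\ell^2}e^{-j/\ell}H_j(t_0)+\ell^{d-1/4}\Bigr).$$
The constant $C$ depends only on $\max D_a$.
\end{prop}

\begin{proof}
Take $z=0$. Put $p_n=e^{-n/\ell}/\ell$ and $\cH=\sum_{n\le\ell^2}p_nH_n$. The density
$f_n$ of the marginal on $B_n$ has finite support and is Lipschitz in $t$. For a
transition $e$, let $\xi_n=\log(f_n(\eta^e)/f_n(\eta))$. The increment of $H_n$ is the
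$Q$-expectation of the sum of $\xi_n$ over the transitions that occur. (If $f_n$ has
zeros, use $\log(f_n+\eps)$ and let $\eps\to0$ in (\ref{eq:balance}), whose terms are
bounded.)

Put $\xi=\ell^{-1/2}\sum p_n\xi_n$. Let $X$ be the sum of $\xi$ over the transitions
that occur in $[t_0,t]$, minus $\int_{t_0}^t\sum_er_e(e^\xi-1)$. Then $e^X$ is a
$P$-supermartingale, so $\E_QX\le\log\E_Qe^X\le q\log\ell$. Set $\lambda_n=\lambda:=2\ell^{-3/2}$
if $e$ is a jump across the boundary of $B_n$, which happens for at most one $n$, and set
$\lambda_n=1/2$ otherwise. Since $\sum\ell^{-1/2}p_n/\lambda_n\le1$, convexity of the
exponential gives
\begin{equation}\label{eq:balance}
\cH(t)-\cH(t_0)~\le~q\sqrt\ell\log\ell+\int_{t_0}^t\sum_np_n\,\E_Q\sum_e
r_e\frac{e^{\lambda_n\xi_n}-1}{\lambda_n}~.
\end{equation}
By the invariance of $\nu$, the transitions inside $B_n$ contribute exactly $-\cD_n$ to the
$n$-th expectation. This accounts for all reactions.

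Now fix a species $a$ and an edge from $x\in B_n$ to $x'\notin B_n$. For a configuration
$\zeta$ on $B_n$, let $\zeta^+$ have one more molecule of species $a$ at $x$, and put
$$\rho=\E_Q[\,\eta_a(x')\mid\eta=\zeta\hbox{ on }B_n]/c'_a~,\qquad
\sigma=f_n(\zeta^+)/f_n(\zeta)~.$$
Since $\nu(\zeta^+)\zeta^+_a(x)=c'_a\nu(\zeta)$, the jumps of species $a$ along this edge
contribute $D_ac'_a\,\E_\nu[f_nF(\rho,\sigma)]$, where
$F(\rho,\sigma)=\bigl(\rho(\sigma^\lambda-1)+\sigma(\sigma^{-\lambda}-1)\bigr)/\lambda$.
Put $M=\ell^{2q+2}$, so that $\rho\le\sqrt M$. Let $\psi(\sigma)=\sigma\log\sigma-\sigma+1$
on $[0,M]$, and continue $\psi$ by its tangent line. We claim that
\begin{equation}\label{eq:flux}
F(\rho,\sigma)~\le~\psi(\rho)-\psi(\sigma)+C\lambda(\log M)^2(1+\rho+\sigma)~.
\end{equation}
For $1/M\le\sigma\le M$, this follows from Taylor's formula and the convexity inequality
$(\rho-\sigma)\log\sigma\le\psi(\rho)-\psi(\sigma)$. On $[0,1/M]$, the function $F$
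increases in $\sigma$, and $\psi$ varies by $O(M^{-1}\log M)$. For $\sigma>M$ we have
$$\partial_\sigma F=\rho\sigma^{\lambda-1}-\sigma^{-\lambda}-(1-\sigma^{-\lambda})/\lambda
~\le~-\log M+\lambda(\log M)^2 .$$
This proves (\ref{eq:flux}). Where $f_n=0$, products with $f_n$ are read as limits.

Let $J_n$ and $I_n$ be the sums of $D_ac'_a\E_\nu[f_n\psi(\rho)]$ and of
$D_ac'_a\E_\nu[f_n\psi(\sigma)]$ over all species and all boundary edges of $B_n$. Then
\begin{equation}\label{eq:IJ}
J_n\le I_{n+1}\qquad\hbox{and}\qquad J_n\le(\max D_a)(H_{n+1}-H_n)~.
\end{equation}
For the first inequality, continue the edge $xx'$ in a straight line to a boundary edge of
$B_{n+1}$, with ratio $\sigma'$. Given the configuration on $B_n$, the conditional
$\nu$-expectations of $f_{n+1}$ and $f_{n+1}\sigma'$ are $f_n$ and $f_n\rho$, so Jensen's
inequality applies. For the second, $H_{n+1}-H_n$ is the conditional entropy of the shell
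$B_{n+1}\setminus B_n$ given $B_n$. This is at least the expected sum of $c'_a\psi(\rho)$
over the species and the sites $x'$, which are distinct.

Terms with $n=\ell^2$ are exponentially small. Up to such terms, (\ref{eq:IJ}) and two
summations by parts give
$$\sum p_n(J_n-I_n)\le\sum(p_n-p_{n+1})J_n\le\frac C\ell\sum p_n(H_{n+1}-H_n)
\le\frac{C}{\ell^2}\,\cH~.$$
Next, $c'_a\E_\nu[f_n\rho]$ and $c'_a\E_\nu[f_n\sigma]$ are the expected counts at $x'$
and $x$. After a summation by parts, the last term of (\ref{eq:flux}) therefore contributes
$O(\lambda\ell^{-1}\log^2\ell)(\cH+\ell^d)\le\ell^{-7/3}(\cH+\ell^d)$. Gronwall's
inequality bounds $\cH(t_1)+\int\sum p_j\cD_j$ by $C(\cH(t_0)+\ell^{d-1/4})$. Finally,
$\sum_{j\ge n}p_j\ge e^{-1-n/\ell}$.
\end{proof}

We next remove the assumption on the counts. Let $V=-\log\nu_{c^*}$ be the function on
$\N^s$ given by the one-site marginal, and let $K<\infty$ be the larger of its means under
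$\mu$ and $\nu_{c^*}$. The entropy of any law on $\Lambda$ is at most
$\E\sum_{x\in\Lambda}V(\eta(x))$. We call a configuration $\eta$ on $\T_N$
{\em $(\eps,R)$-regular} if $V(\eta(x))\le N^{d+1}$ for all $x$, and
\begin{equation}\label{eq:regular}
\Bigl|\,\A\sum_{x\in S}\bigl(\eta(x)-c^{(0)}\bigr)\Bigr|\le\eps r^d,\qquad
\sum_{x\in S}V(\eta(x))\le K|S|+\eps r^d
\end{equation}
for all $R\le r\le\sqrt N$ and all rectangular boxes $S\subset B_r$. Put $b=12d+9$. A path
is {\em tame} if $|\eta_t(x)|\le(R+|x|)^b$ for all $x$ and all $t\le R^3$.

\begin{lem}\label{lem:tame}
If $R$ is large, $N\ge R^{10}$, and $\eta_0$ is $(1,R)$-regular, then the path is tame with
probability at least $1-1/R$.
\end{lem}

\begin{proof}
Initially $V(\eta_0(x))\le C(R+|x|)^{2d+2}$ for all $x$. Fix $x$ and $t\le R^3$, and put
$r=R+|x|$ and $\ell=\max(R^2,r^{1/3})$. Let $E$ be the event that the path is tame up to
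time $t$ and $|\eta_t(x)|\ge r^b/2$. Fix any $q$, and suppose that $P(E)\ge r^{-q}$.
Proposition~\ref{prop:local}, centered at $x$, gives $H_0(t)\le Cr^{12d+8}$. But
$H_0(t)\ge r^b/2-C$. So $P(E)<r^{-q}$ for large $R$. A first violation of tameness at $x$
occurs from a state as in $E$, at a rate at most $r^C$, where $C$ does not depend on $q$.
Integrate over $t$, sum over $x$, and take $q$ large.
\end{proof}

An {\em admissible sequence} is a sequence of laws $Q=P(\,\cdot\,|E)$ in which
$R\to\infty$, $\eps\to0$, $N\ge R^{10}$, the initial law of $P$ is supported on
$(\eps,R)$-regular configurations, $E$ consists of tame paths, and $R^{2/3}P(E)\to\infty$.
We shall use repeatedly that {\em an admissible sequence stays admissible when it is
conditioned on events of probability bounded away from zero}.

For an admissible sequence we measure lengths in units of $R$ and times in units of $R^2$.
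Fix $z\in\R^d$ and $r>0$. Proposition~\ref{prop:local} with $\ell=rR$, together with
(\ref{eq:regular}), gives
\begin{equation}\label{eq:apriori}
\sup_{t\le r^2}H_{B(z,jr)}(t)+R^2\!\int_0^{r^2}\!\cD_{B(z,jr)}\,dt~\le~Ce^j(rR)^d
\qquad(1\le j\le rR-1)
\end{equation}
for large $R$. Here $C$ depends neither on $z,r$ nor on the sequence.

\section{Fields of steady states}

We first compare a configuration with its block averages. Let $\Lambda$ be a box of
$O(R)$ sites in each direction. Cut it into a bounded number of blocks of at most $\delta R$
sites in each direction. Let $\eta$ be a random configuration on $\Lambda$ with counts at most
$R^{O(1)}$, and let $\bar\eta(x)$ be its average over the block of $x$. Let $\cR$ be the
expected entropy of the conditional law of $\eta$ given $\bar\eta$, relative to the Poisson
product law $\nu_{\bar\eta}$.

\begin{lem}\label{lem:blocks}
We have $\cR\le C\delta^2R^2\cD_\Lambda+O(\log R)$. If $S$ is a union of blocks and $c'(x)$
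is constant on blocks, then the entropy $H'_S$ of $\eta|_S$ relative to $\nu_{c'}$ satisfies
$$-O(\log R)~\le~H'_S-\E\sum_{x\in S}h\bigl(\bar\eta(x)|c'(x)\bigr)~\le~\cR~.$$
\end{lem}

\begin{proof}
Given $\bar\eta$, each of our Poisson laws places the molecules independently and uniformly in
their blocks. The walk on a block satisfies a logarithmic Sobolev inequality with constant
$C\delta^2R^2$, and so does any product of such walks \cite{DSC}. Also, $\nu_{\bar\eta}$ gives
probability $R^{-O(1)}$ to its own block averages. This proves the first claim.

On $S$, the logarithm of $d\nu_{\bar\eta}/d\nu_{c'}$ at $\eta$ is $\sum_Sh(\bar\eta|c')$. So the
expected entropy relative to $\nu_{c'}$ of the conditional law of $\eta|_S$ exceeds
$\E\sum_Sh(\bar\eta|c')$ by a number in $[0,\cR]$. It exceeds $H'_S$ by the mutual information
of $\eta|_S$ and $\bar\eta$, which lies in $[0,O(\log R)]$.
\end{proof}

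The quantities that are not conserved might oscillate rapidly in time. We therefore describe
limits by a measurable family $\Pi=(\Pi_t)_{t>0}$ of probability measures on the space of
locally integrable profiles $c:\R^d\to\R^s_{\ge0}$. We write $\langle\cdot\rangle$ for the mean
under $\Pi_t$. All statements about pairs $(t,c)$ are meant $dt\,\Pi_t(dc)$-almost everywhere.
Spatial averages are denoted by $\avg$, and $c^\delta$ is the block average of $c$ on a grid of
mesh $\delta$. We call $\Pi$ a {\em flow} if the following hold, with a constant $C_0$ that is
fixed by the proofs below.

\begin{enumerate}
\item[(F1)] The profiles take values in $\cE$, and $\sqrt c\in H^1_{\rm loc}$. For all $z$ and
$r$,
$$\avg_{B(z,r)}h(c)\le C_0\ \hbox{ if }t\le r^2,\qquad
\int_0^{r^2}\!\bigl\langle\avg_{B(z,r)}|\nabla\sqrt c|^2\bigr\rangle\,dt\le C_0~.$$
\item[(F2)] The function $u=\A c$ is determined by $t$. With $v=\langle\A\D c\rangle$, it is a
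weak solution of $\partial_tu=\Delta v$ with initial value $\A c^{(0)}$.
\item[(F3)] For almost all pairs $(t,c)$, $(\tilde t,\tilde c)$, all $c'\in\cE_+$, and all $z,r$
with $0<\tilde t-t\le r^2$,
$$\avg_{B(z,r)}h(\tilde c|c')~\le~C_0\,\Omega(c),\qquad
\Omega(c):=r^{-d}\!\int e^{-|x-z|/r}h(c(x)|c')\,dx~.$$
\end{enumerate}

For an admissible sequence, let $\pi_t=R^{-d}\sum_x\eta_{tR^2}(x)\delta_{x/R}$. Let $\Pi^R$ be
the random measure $dt\,\delta_{\pi_t}$ on the product of the time axis and the space of
vector measures with the vague topology. By (\ref{eq:apriori}), the laws of the $\Pi^R$ are
tight on bounded time intervals. A {\em limit} of the sequence is a subsequential limit in law.

\begin{lem}\label{lem:F12}
Every limit satisfies {\rm (F1)} and {\rm (F2)} almost surely.
\end{lem}

\begin{proof}
By (\ref{eq:apriori}), thin slabs have small expected mass, so block averages pass to the limit.
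Fix a grid on $B(z,r)$. The probability that $\avg h(\bar\eta_t)>C_0$ tends to zero, uniformly
in $t\le r^2$. Otherwise we could condition on this event, and Lemma~\ref{lem:blocks} would
contradict (\ref{eq:apriori}). Refining the grid, we see that the limiting measures have
densities $c$ that obey the first bound in (F1).

Next, condition on the block averages of a grid of mesh $\delta<r$, and apply
Lemma~\ref{lem:blocks} to a finer grid, with these averages as $c'$. Let $R\to\infty$, and
refine the finer grid. By (\ref{eq:apriori}) and Fatou's lemma,
$$\E\int_0^{r^2}\Bigl\langle\int_{B(z,2r)}\bigl|\sqrt c-\sqrt{c^\delta}\,\bigr|^2\Bigr\rangle dt
~\le~C\delta^2r^d .$$
Two points that differ by $\delta/2$ in one coordinate share a block in one of two fixed grids.
So the difference quotients of $\sqrt c$ are bounded in $L^2$, and the second bound in (F1) holds
in expectation. We may condition on $\{\Pi^R\in O\}$ for any continuity set $O$ of the limit
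that has positive probability. These sets approximate all Borel sets in measure, so the bound
holds almost surely.

Now fix a reaction $y\to y'$. The function
$$g(n)=y!\,(c^*)^{-y}\,1_{n=y}-y'!\,(c^*)^{-y'}\,1_{n=y'}$$
on $\N^s$ has $\nu_c$-mean $\bar g(c)=e^{-|c|}((c/c^*)^y-(c/c^*)^{y'})$, which is bounded and
Lipschitz. Removing the molecules at $x$ changes $\bar g(\bar\eta(x))$ by $o(1)$ when
$g(\eta(x))\ne0$. Hence
$$\bigl|\E\,\bar g(\bar\eta(x))\,g(\eta(x))\bigr|~\le~
C\,\E_\nu\bigl|f(y,\cdot)-f(y',\cdot)\bigr|+o(1)~,$$
where the first argument of the density $f$ is $\eta(x)$. The expectation on the right is at
most $C$ times the square root of the term of $\cD_\Lambda$ that belongs to this reaction at $x$.
By superadditivity of entropy and Pinsker's inequality, replacing $g(\eta(x))$ by
$\bar g(\bar\eta(x))$ costs at most $C(\cR/|\Lambda|)^{1/2}$ on average over $x$. Thus
$$\E\,\avg_\Lambda\bar g(\bar\eta)^2~\le~C\bigl((\cD_\Lambda+\cR)/|\Lambda|\bigr)^{1/2}+o(1)~.$$
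Integrate in time, let $R\to\infty$, and then let $\delta\to0$. This gives $\bar g(c)=0$, so $c$
takes values in $\cE$.

Finally, reactions do not change $\A\pi_t$. For a test function $\varphi$, with rescaled lattice
Laplacian $\Delta_R\varphi$, the process
$\A\pi_t(\varphi)-\A\pi_0(\varphi)-\int_0^t\A\D\pi(\Delta_R\varphi)$ is a local $P$-martingale.
Its predictable quadratic variation is at most a constant times $R^{-d}\int_0^t|\pi(B)|$, for a
fixed cube $B$. With $Q$-probability tending to one, this is at most $R^{-5/6}$. The
$P$-probability that the martingale exceeds a fixed level while this bound holds is
$O(R^{-5/6})=o(P(E))$. So the martingale tends to zero in $Q$-probability. The masses $\pi_t(B)$
are uniformly integrable by (\ref{eq:apriori}), and $\A\pi_0\to\A c^{(0)}dx$ by
(\ref{eq:regular}). This proves (F2).
\end{proof}

The next lemma goes back from the limit to the particles.

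\begin{lem}\label{lem:restart}
Let an admissible sequence $Q$ converge to $\Pi$. Fix $c'\in\cE_+$, $z$, $r$, an interval $I$, and
times $\tilde t=\tilde t(R)$ with $I\subset[\tilde t-r^2,\tilde t\,]$. Draw $\Pi$, then $t\in I$
uniformly, then $c$ from $\Pi_t$. Suppose that $\Omega(c)<\alpha$ with probability greater than
$p>0$. Then, for large $R$, there is an event $E'$ with $Q(E')\ge p$ such that, under
$Q(\,\cdot\,|E')$, the entropy on $B(z,r)$ at time $\tilde t$ relative to $\nu_{c'}$ is at most
$C\alpha(rR)^d$. Here $C$ depends only on $\max D_a$.
\end{lem}

\begin{proof}
Take a large integer $n$ and a grid of mesh $\delta$ on $B(z,nr)$ such that each $B(z,jr)$ is a
union of blocks. Put
$$Y_t=\sum_{j=1}^ne^{-j}r^{-d}\int_{B(z,jr)}h(\bar\eta_t|c')~.$$
By Jensen's inequality, the limit of $Y_t$ is at most $2\Omega(c)$. So $Q(Y_t<2\alpha)\ge p$ for a
set of times $t\in I$ whose measure is bounded below independently of $\delta$. By
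(\ref{eq:apriori}), one of these times has $\cD_{B(z,nr)}(t)\le C_nR^{d-2}$, with $C_n$
independent of $\delta$. Let $E'=\{Y_t<2\alpha\}$. This event depends only on $\bar\eta_t$, so
conditioning on it multiplies $\cR$ by at most $1/p$.

Apply Proposition~\ref{prop:local} to $Q(\,\cdot\,|E')$ between the times $t$ and $\tilde t$, with
$\ell=rR$. By Lemma~\ref{lem:blocks}, the cubes inside $B(z,nr)$ contribute at most
$C\alpha(rR)^d+C'_n\delta^2R^d$ to the weighted sum. For the larger cubes use (\ref{eq:apriori}),
with $r$ replaced by a fixed number that exceeds $2r$ and $\sqrt t$. Since entropy relative to
$\nu_{c'}$ is $O(H_\Lambda+|\Lambda|)$, they contribute $O(e^{-n/2}R^d)$. Choose $n$ large and
then $\delta$ small.
\end{proof}

\begin{prop}\label{prop:flow}
Every limit of an admissible sequence is almost surely a flow.
\end{prop}

\begin{proof}
Suppose that (F3) fails with positive probability. Both sides of it are continuous in $c',z,r$.
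So we can fix $c',z,r$, numbers $\alpha,p>0$, a grid, and intervals $I<\tilde I$ with
$\sup\tilde I-\inf I\le r^2$, such that the following set $\mathcal S$ of limits has positive
probability. A fraction greater than $p$ of the pairs $(t,c)$ with $t\in I$ have
$\Omega(c)<\alpha$, and a fraction greater than $p$ of those with $t\in\tilde I$ have
$\avg_{B(z,r)}h(c^\delta|c')>C_0\alpha$.

After conditioning on a continuity set, we may assume that $\mathcal S$ has probability at least
$1-p/4$. There are then times $\tilde t(R)\in\tilde I$ at which
$\avg_{B(z,r)}h(\bar\eta|c')>C_0\alpha$ has probability at least $p/2$. Condition on this event.
Any new limit has density at most $2/p$ with respect to the old one, so it lies in $\mathcal S$
with probability at least $1/2$. For large $C_0$, Lemmas~\ref{lem:restart} and~\ref{lem:blocks}
now give contradictory bounds on the entropy at time $\tilde t$.
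\end{proof}

\section{Positive and boundary steady states}

This section is deterministic. A flow has a finite Dirichlet integral, so it cannot jump from
$\cE_+$ to $\cE_0$ across a surface. By Lemma~\ref{lem:boundary}, it could still pass continuously
from one to the other where a conserved density vanishes. We show that this does not happen.

\begin{thm}\label{thm:NoCoexistence}
Assume {\rm (A)} or {\rm (C)}. Then almost every profile of a flow takes almost all of its values
in $\cE_+$, or almost all of its values in $\cE_0$.
\end{thm}

\begin{proof}[Proof under {\rm (A)}]
Let the rows of $\A$ be $w^1,\dots,w^k$. Put
$$\chi(t,x)=\Pi_t\bigl(c(x)\in\cE_+\bigr),\qquad
\mathfrak e=\langle|\nabla\sqrt c|^2\rangle\in L^1_{\rm loc}~.$$
We have $|\nabla u_i|+|\nabla v_i|\le C\sqrt{u_i\mathfrak e}$. We must show that $\chi$ takes the
values $0$ and $1$ and does not depend on $x$. All integrals below are over a fixed bounded region
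of space-time.

\smallskip
{\em Step 1: positive steady states do not turn into boundary ones.} We claim that, for each compact
set $U\subset(0,\infty)^k$,
\begin{equation}\label{eq:onesided}
\iint 1_{u(t,x)\in U}\,\chi(t,x)\bigl(1-\chi(t+\tau,x)\bigr)\,dx\,dt~=~o(\tau)
\qquad(\tau\downarrow0)~.
\end{equation}
The left side is continuous in $\tau$, so it suffices to treat almost every $\tau$. Choose $p<2<q$
close to $2$, and put
$\Gamma_c(x)=\sup_{\rho\le1}(\avg_{B(x,\rho)}|\nabla\sqrt c|^p)^{1/p}$. By the maximal theorem,
$\Gamma$ is locally square integrable for $dx\,dt\,\Pi_t(dc)$. The Sobolev--Poincar\'e inequality,
summed over dyadic scales, gives
$$\Bigl(\avg_{B(x,\rho)}\bigl|\sqrt c-\sqrt{c(x)}\,\bigr|^q\Bigr)^{1/q}\le C\rho\,\Gamma_c(x)
\qquad(\rho\le1)$$
for almost every $x$. Let $c$ and $\tilde c$ be profiles at the times $t$ and $t+\tau$, with
$c(x)\in\cE_+$, $\A c(x)\in U$ and $\tilde c(x)\in\cE_0$. Then $c(x)$ lies in a fixed compact subset
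of $\R^s_{>0}$. Put $r=\sqrt\tau$, and suppose that $r\Gamma_c(x)$ and $r\Gamma_{\tilde c}(x)$ are
both at most $\eps$. Apply (F3) with $z=x$ and $c'=c(x)$. We have
$h(c|c')\le C(|\sqrt c-\sqrt{c'}|^2+|\sqrt c-\sqrt{c'}|^q)$, and (F1) controls the points at
distance greater than $1$. So the right side is $O(\eps^2)+o(1)$. The left side is bounded away from
zero, because $\sqrt{\tilde c}$ is close on average to $\sqrt{\tilde c(x)}$, which has a zero
coordinate. For a small fixed $\eps$ and small $\tau$ this is impossible. Hence
$\max(\Gamma_c(x),\Gamma_{\tilde c}(x))>\eps/r$, and this event has measure $o(r^2)$. This proves
(\ref{eq:onesided}).

Letting $\tau\to0$ shows that $\chi\in\{0,1\}$ where $u>0$. Elsewhere $\chi=0$.

\smallskip
{\em Step 2: a differential inequality.} Let $\Theta=\theta^2$, where $\theta\ge0$ is a smooth function
of $u$, and write $\Theta_i,\theta_i$ for partial derivatives. We call $\Theta$ {\em good} if
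$\nabla(\chi\Theta(u))=\chi\nabla\Theta(u)$ and
\begin{equation}\label{eq:good}
\iint\chi\,\Theta\,\partial_t(\varphi^2)~\le~
\iint\chi\sum_i\nabla(\varphi^2\Theta_i)\cdot\nabla v_i
\end{equation}
for all test functions $\varphi\ge0$ on $(0,\infty)\times\R^d$. We show that $\Theta$ is good if it
has compact support in $(0,\infty)^k$.

The points $c\in\cE_+$ with $\A c$ in this support are at positive distance from $\cE_0$. So
$1_{\cE_+}(c)\theta(\A c)$ is a Lipschitz function of $\sqrt c$ on $\cE$. Hence $f=\theta(u)$ and
$g=\chi f$ have locally square integrable gradients. Gradients agree almost everywhere on a set where
two Sobolev functions agree, so $\nabla g=\chi\nabla f$. Next,
$$\partial_tf=\sum_i{\rm div}(\theta_i\nabla v_i)-\sum_i\nabla\theta_i\cdot\nabla v_i~.$$
To see this, mollify (F2). The bound $|\nabla u_i|+|\nabla v_i|\le C\sqrt{u_i\mathfrak e}$ persists
for the mollified functions, and it provides domination. So $\partial_tf$ is the divergence of an $L^2$
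field plus an $L^1$ function, and its time averages converge when tested against $\varphi^2g$.
Write a prime for the value at time $t+\tau$. Then
$$g(f'-f)~=~g(g'-g)+g(1-\chi')f'~\le~\tfrac12(g'^2-g^2)+g(1-\chi')f' .$$
Multiply by $2\varphi^2/\tau$, integrate, and let $\tau\to0$. The last term disappears by
(\ref{eq:onesided}), and we obtain (\ref{eq:good}).

\smallskip
{\em Step 3: coercivity.} On the set $\{\chi=1\}$, the value $c(x)\in\cE_+$ is determined by $u$, so
$v=\A\D c$ there. Moreover, $c_a=c^*_a\prod_iz_i^{w^i_a}$, where $z_i=c_i/c^*_i\le u_i/c^*_i$.
Therefore, almost everywhere on this set,
$$\nabla v_j=\sum_i\Bigl(\sum_aD_aw^j_aw^i_a\,c_a/z_i\Bigr)\nabla z_i~,$$
and the same formula without $D_a$ gives $\nabla u_j$. Suppose that $u$ is bounded. All non-zero
exponents are at least $1$, so the coefficient of $\nabla z_i$ is $O(u_j)$ for $i\ne j$, and it is
bounded for $i=j$. In the latter case it is also bounded below, by the term $a=j$. With
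$Y=|\nabla u_j|+|\nabla v_j|$, it follows that
\begin{equation}\label{eq:coercive}
\nabla u_j\cdot\nabla v_j~\ge~C^{-1}Y^2-Cu_j^2\,\mathfrak e~.
\end{equation}

{\em Step 4: crossing the facets one at a time.} We prove by induction on $j$ that $\Theta$ is good if
it has compact support in $[0,\infty)^j\times(0,\infty)^{k-j}$. Step 2 is the case $j=0$. Let $j\ge1$,
and put $\zeta=u_j/(u_j+\eps)$. Primes now denote derivatives in $u_j$.

First, $\Theta\zeta$ has the two properties of a good function. Indeed, multiply it by the square of a
cutoff that vanishes for $u_j\le\delta$ and equals $1$ for $u_j\ge2\delta$. The product is good by
induction. The terms created by the cutoff are $O(1+\mathfrak e)$ and are supported on
$\{0<u_j\le2\delta\}$, so they disappear as $\delta\to0$. Thus
\begin{align}\label{eq:expanded}
\iint\chi\Theta\zeta\,\partial_t(\varphi^2)~\le~\iint\chi\Bigl\{&
\zeta\sum_i\nabla(\varphi^2\Theta_i)\cdot\nabla v_i
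+\zeta''\varphi^2\Theta\,\nabla u_j\cdot\nabla v_j\\
&+\zeta'\Bigl[\varphi^2\sum_i\Theta_i\nabla u_j\cdot\nabla v_i
+\nabla(\varphi^2\Theta)\cdot\nabla v_j\Bigr]\Bigr\}.\nonumber
\end{align}
The square bracket is $O(\varphi\theta(1+\sqrt{\mathfrak e})Y)$. We have $\zeta''<0$, and
$$\zeta'^2=\tfrac12|\zeta''|(1-\zeta),\qquad u_j^2|\zeta''|\le2(1-\zeta)~.$$
Put $X=\iint\chi\varphi^2\Theta|\zeta''|Y^2$, which is finite. By (\ref{eq:coercive}),
(\ref{eq:expanded}) and the Cauchy--Schwarz inequality, $X\le C+C\sqrt X$. So $X$ is bounded as
$\eps\to0$.

It follows that $\nabla(\chi\Theta\zeta)$ is bounded in $L^2_{\rm loc}$. Since $\zeta\to1$ on
$\{\chi=1\}$, the function $\chi\Theta$ has a gradient in $L^2_{\rm loc}$. As in Step 2, this gradient
is $\chi\nabla\Theta$. By the bound on $X$ and dominated convergence, the term with $\zeta'$ in
(\ref{eq:expanded}) tends to zero. By (\ref{eq:coercive}), the term with $\zeta''$ is at most $o(1)$.
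So $\Theta$ is good.

Finally, take $j=k$ and $\Theta=\theta(u/M)^2$, where $\theta=1$ near the origin. Letting $M\to\infty$
gives $\nabla\chi=0$.
\end{proof}

\begin{proof}[Proof under {\rm (C)}]
Let $w$ be an extreme law, and let $D_-$ and $D_+$ be the least and greatest jump rates on its support.
Then $\alpha:=d(D_+/D_--1)<1$. By (F2), the function $m=w\cdot c\ge0$ solves $\partial_tm=\Delta(Dm)$
for some function $D$ with values in $[D_-,D_+]$. The Gaussian
$\varphi_\sigma(x)=\sigma^{-(d+\alpha)/2}\exp(-\|x-z\|_2^2/(4D_-\sigma))$ satisfies
$$\frac{D\Delta\varphi_\sigma-\partial_\sigma\varphi_\sigma}{\varphi_\sigma}
=\frac{d+\alpha-dD/D_-}{2\sigma}+\Bigl(\frac D{D_-}-1\Bigr)\frac{\|x-z\|_2^2}{4D_-\sigma^2}~\ge~0~.$$
By (F1) it may be used as a test function. Hence
$\int m(t)\varphi_{\rho^2}\ge w\cdot c^{(0)}\int\varphi_{\rho^2+t}$, which is bounded away from zero as
$\rho\to0$. So no point $z$ has $\avg_{B(z,\rho)}m(t)=O(\rho)$, for this would make the left side
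$O(\rho^{1-\alpha})$.

Take the precise representative of $\sqrt c\in H^1_{\rm loc}$. Outside a set of
$(d-1)$-dimensional Hausdorff measure zero, $\int_{B(z,\rho)}|\nabla\sqrt c|^2=O(\rho^{d-1})$
\cite[\S2.4.3]{EG}. At such points the Poincar\'e inequality gives
$\avg_{B(z,\rho)}|\sqrt c-\sqrt{c(z)}|^2=O(\rho)$, and so $w\cdot c(z)>0$ for all extreme laws. Almost
every line parallel to an axis misses the exceptional set, and $c$ is continuous on it
\cite[\S4.9.2]{EG}. By Lemma~\ref{lem:boundary}, $1_{\cE_+}(c)$ is constant on such a line. Hence it
is constant almost everywhere.
\end{proof}

We now turn to the long-time behavior of flows. For $0<\theta<1$ and $t<\tilde t\le r^2$, conditions
(F3) and (F1) give
\begin{equation}\label{eq:stable}
\avg_{B_r}h(\tilde c)~\le~C\theta^{-d}\avg_{B_{r/\theta}}h(c)+Ce^{-1/(2\theta)} .
\end{equation}
On a union of blocks, the logarithmic Sobolev inequality for a cube gives
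\begin{equation}\label{eq:LSI}
\avg h(c)~\le~\avg h(c^\delta)+C\delta^2\avg|\nabla\sqrt c|^2 .
\end{equation}
Let $\mathcal X=\cE$ in case (B), and $\mathcal X=\overline{\cE_+}$ otherwise. By
Lemma~\ref{lem:boundary}, $\mathcal X\cap\cP=\{c^*\}$.

\begin{lem}\label{lem:relax}
For each $\gamma>0$ there is $T>2$ such that every flow with values in $\mathcal X$ for $2\le t\le T$
satisfies
\begin{equation}\label{eq:relaxed}
\avg_{B_r}h(c)\le\gamma\qquad\hbox{whenever}\quad T\le t\le r^2 .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:stable}), it suffices to show the following. If $T$ is large and $r\ge\sqrt T$, then
$\avg_{B_r}h(c)$ is small for a set of pairs $(t,c)$ of positive measure with $t\le T$.

Fix a small $\sigma>0$. Choose $T$ so that $[2,T]$ contains more than $C_0/\sigma^2$ disjoint intervals
of the form $[\sigma\ell^2,2\ell^2]$. By (F1), one of them satisfies
$$\int_{\sigma\ell^2}^{2\ell^2}\bigl\langle\avg_{B_{2r}}|\nabla\sqrt c|^2\bigr\rangle\,dt~\le~\sigma^2 .$$
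Cover $B_r$ by a grid of blocks $S\subset B_{2r}$ of side $\ell$. By (F1), $|c^\ell|\le C$ for
$t\le2\ell^2$. Let $u_S(t)$ be the integral of $u$ against a fixed smooth probability density, rescaled
to be supported in $S$. By (F2), $u_S(0)=\A c^{(0)}$ and
$$|du_S/dt|~\le~C\min\Bigl\{\ell^{-2},\ \ell^{-1}\bigl\langle\avg_S|\nabla\sqrt c|^2\bigr\rangle^{1/2}\Bigr\}.$$
Use the first bound before time $\sigma\ell^2$ and the second one afterwards. This shows that the average
of $|u_S(t)-\A c^{(0)}|$ over the blocks is at most $C\sigma$ for $t\le2\ell^2$.

A set of pairs $(t,c)$ of positive measure with $\ell^2\le t\le2\ell^2$ has
$\ell^2\avg|\nabla\sqrt c|^2\le C\sigma^2$. For these, the Poincar\'e inequality gives
$\avg|c-c^\ell|\le C\sigma$. So, on average, $c^\ell$ is within $C\sigma$ of $\mathcal X$ and $\A c^\ell$
is within $C\sigma$ of $\A c^{(0)}$. Since $c^\ell$ is bounded and $\mathcal X\cap\cP=\{c^*\}$,
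compactness shows that $\avg h(c^\ell)\to0$ uniformly as $\sigma\to0$. Now apply (\ref{eq:LSI}).
\end{proof}

To recognize a droplet of the positive steady state, we use the functional
$$\Phi(\Pi)=\int_1^2\bigl\langle\avg_{B_\rho}\min(|c^\delta-c^*|,1)\bigr\rangle\,dt~,$$
where $\rho\ge2$ and $1/\delta$ are integers. It makes sense for $\Pi^R$ as well, and it is continuous at
every flow.

\begin{prop}\label{prop:invasion}
Assume {\rm (A)}, {\rm (B)} or {\rm (C)}. For each $\gamma>0$ there are $\delta,\beta,T,\rho>0$ and an
integer $L\ge2$ such that every flow with $\Phi(\Pi)\le\beta$ satisfies (\ref{eq:relaxed}). Moreover,
$\Phi(\Pi')<\beta$ if $\Pi'$ arises from $\Pi$ by the substitution $(t,x)\mapsto(L^2t,z+Lx)$ with
$z\in B_1$.
\end{prop}

\begin{proof}
On $\cE_0$ we have $h\ge h_0:=\min c^*_a$. Choose $\theta$ so that the last term of (\ref{eq:stable}) is
less than $h_0/2$. For $t\le2$ we have $|c^\delta|\le C\delta^{-d}$. So by (\ref{eq:LSI}) and (F1) we can
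choose $\delta$, and then $\beta$, such that for every $\rho$ the condition $\Phi(\Pi)\le\beta$ forces
$C\theta^{-d}\avg_{B_\rho}h(c)<h_0/2$ for a set of pairs $(t,c)$ of positive measure with $t\le2$.

Decrease $\gamma$ so that $\avg h(c)\le\gamma$ on a cube implies $\avg|c-c^*|<\beta/2$ on each subcube of
half the radius. Take $T$ from Lemma~\ref{lem:relax}, and take $\rho\ge\sqrt T/\theta$. By
(\ref{eq:stable}), $\avg_{B_{\theta\rho}}h(c)<h_0$ for $2\le t\le T$. These profiles are therefore positive
on a set of positive measure. By Theorem~\ref{thm:NoCoexistence}, or trivially in case (B), they take
values in $\mathcal X$. This gives (\ref{eq:relaxed}). For the last claim, take $L\ge\sqrt T$ and apply
(\ref{eq:relaxed}) with $r=2L\rho$.
\end{proof}

\section{Growing a droplet}

We return to lattice units. Fix a small $\gamma>0$ and the constants of Proposition~\ref{prop:invasion}.
Let $\cG_R(z)$ be the event that $\Phi(\Pi^R)\le\beta$ when the origin is moved to the site $z$.

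\begin{lem}\label{lem:growth}
There is $\eps>0$ with the following property. Let $R\ge1/\eps$, $R_j=L^jR$, $j\ge1$ and $N\ge R_j^{10}$.
Suppose that the initial law is supported on $(\eps,R)$-regular configurations, and that its marginal on
$B_{R/\eps}$ has density at most $2$ with respect to $\nu_{c^*}$. Then $P(\cG_{R_j}(z))\ge1-2\gamma$ for
$|z|\le R_{j-1}$.
\end{lem}

\begin{proof}
First, $P(\cG_R(0))\ge1-\gamma$ if $\eps$ is small. Otherwise, by Lemma~\ref{lem:tame}, conditioning on the
tame paths outside $\cG_R(0)$ gives an admissible sequence. Its initial entropy on $B_{R/\eps}$ is bounded.
By Proposition~\ref{prop:local} and (\ref{eq:regular}), its entropy on cubes of radius $O(R)$ at times
$O(R^2)$ is $o(R^d)$. So its limit is the constant flow $c^*$, and this contradicts $\Phi\ge\beta$.

Second, for small $\eps$, all $R\ge1/\eps$, and every $(\eps,R)$-regular start,
$$P\bigl(\cG_R(0)\setminus\cG_{LR}(z)\bigr)~\le~2R^{-1/2}\qquad(|z|\le R)~.$$
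Otherwise, conditioning on the tame paths in this event gives an admissible sequence. We may assume that
$z/R$ converges. Any limit is a flow with $\Phi(\Pi)\le\beta\le\Phi(\Pi')$, which contradicts
Proposition~\ref{prop:invasion}.

An $(\eps,R)$-regular configuration is also regular at all larger scales. So we can sum the last bound over
the scales $R_0,\dots,R_{j-1}$.
\end{proof}

Fix such an $\eps$. Say that a configuration on $\T_N$ {\em extends} $\omega$ if it agrees with $\omega$ on
$B_{2\sqrt N}$ and has $V\le N^{d+1}$ everywhere. We need the ergodic theorem in the following form: an
integrable, non-negative ergodic field $X$ satisfies
\begin{equation}\label{eq:ergodic}
\max_{S\subset B_r}\Bigl|\sum_{x\in S}(X(x)-\E X)\Bigr|=o(r^d)\qquad\hbox{almost surely,}
\end{equation}
where $S$ runs over rectangular boxes. This follows by monotonicity from the pointwise ergodic theorem for
the dilates of a fixed box \cite[Ch.~6]{Krengel}.

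\begin{lem}\label{lem:seed}
There is $R$ such that, for $\mu$-almost every $\omega$, the following holds for all large $j$, and then
for all large $N$. From every initial configuration that extends $\omega$, we have
$P(\cG_{R_j}(0))\ge1-5\gamma$.
\end{lem}

\begin{proof}
Let $\eps'$ be small compared with $\eps$ and with the positive entries of $c^{(0)}$. Call a site $z$
{\em typical} if
$$\Bigl|\sum_{x\in S}\bigl(\omega(x)-c^{(0)}\bigr)\Bigr|\le\eps'r^d,\qquad
\sum_{x\in S}V(\omega(x))\le K|S|+\eps'r^d$$
for all $r\ge R$ and all boxes $S\subset B(z,r)$. Let $\mathcal Z$ be the finite set of configurations on
$B_{R/\eps}$ that satisfy these inequalities for $R\le r\le R/\eps$, with $c^*$ in place of $c^{(0)}$. By
(\ref{eq:ergodic}), we can fix $R\ge\max(1/\eps,1/\gamma)$ such that $\nu_{c^*}(\mathcal Z)\ge1/2$ and,
almost surely, infinitely many sites are typical.

Let $\eta$ extend $\omega$, let $z$ be typical, and let $\zeta\in\mathcal Z$. We install $\zeta$ around $z$ by
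a finite sequence of transitions. Take a large radius $r_0$. Choose a site with $V\le3K+1$ in the annulus
$B(z,2r_0)\setminus B(z,r_0)$. Gather molecules from the annulus at this site, and let them react until there
are enough of all species. This is possible because the zero set of $c^{(0)}$ contains no siphon. Move the
contents of $B(z,R/\eps)$ to the chosen site, and move the molecules of $\zeta$ from there to their places.
The number of molecules involved is bounded independently of $r_0$. So for a large $r_0$, which depends neither
on $\omega$ nor on $z$, the annulus holds enough molecules, and the changes made there alter the sums in
(\ref{eq:regular}) by less than $\eps'r_0^d$. Since $\A c^*=\A c^{(0)}$, the result $\eta^\zeta$ is
$(\eps,R)$-regular about $z$ when $N$ is large.

Let $\mathcal B$ be the complement of $\cG_{R_j}(0)$, where $R_{j-1}\ge|z|$. Apply Lemma~\ref{lem:growth}, with
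$\zeta$ drawn from $\nu_{c^*}(\,\cdot\,|\mathcal Z)$. It shows that $P_{\eta^\zeta}(\mathcal B)\le2\gamma$ for
some $\zeta\in\mathcal Z$. Fix this $\zeta$.

Construct the process from independent unit Poisson processes on $[0,\infty)^2$, one for each transition $e$.
A point $(t,\xi)$ triggers $e$ if $\xi\le r_e(\eta_{t-})$. Let $\Lambda_z=B(z,2r_0)$, and let $M$ bound the
rates of the transitions that originate in $\Lambda_z$, throughout our sequence. Consider the points in
$[0,\tau]\times[0,M]$ of these transitions. Let $E_z$ be the event that they are exactly such as to carry out
the sequence, and let $E'_z$ be the event that there are none. Couple the process from $\eta$ given $E_z$ with
the process from $\eta^\zeta$ given $E'_z$, by using the same remaining points. The two agree from time $\tau$
on, unless a molecule enters $\Lambda_z$ before time $\tau$. By Lemma~\ref{lem:tame}, an entry has
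$P_{\eta^\zeta}$-probability at most $1/R+O(\tau)$. Also $P(E'_z)=1-O(\tau)$. So, for a small fixed $\tau$,
$$P_\eta(\mathcal B\mid E_z)\le4\gamma\qquad\hbox{and}\qquad P(E_z)\ge p>0~,$$
where $p$ does not depend on $z$, $j$ or $N$.

Take $n$ typical sites with disjoint boxes $\Lambda_z$, and let $j$ be large. The events $E_z$ are independent.
The average $Y$ of the variables $1_{E_z}/P(E_z)$ has mean $1$ and variance at most $1/(np)$. Therefore
$$P_\eta(\mathcal B)~\le~\E[Y1_{\mathcal B}]+(np)^{-1/2}~\le~4\gamma+(np)^{-1/2},$$
which is at most $5\gamma$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Write a large time as $t=\tilde tR_j^2$ with $2T\le\tilde t<2TL^2$, and put $r=L\sqrt{2T}$. For the process
started from $\eta$, let ${\rm dist}(t,\eta)$ be the average over $x\in B_{rR_j}$ of the total variation distance
between $\nu_{c^*}$ and the law of $\eta_t$ on $x+W$. We claim that, for $\mu$-almost every $\omega$,
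\begin{equation}\label{eq:quenched}
\limsup_{t\to\infty}\,\limsup_{N\to\infty}\ \sup_{\eta\ {\rm extends}\ \omega}{\rm dist}(t,\eta)
~\le~C_W\sqrt\gamma~,
\end{equation}
where $C_W$ does not depend on $\gamma$.

Take a sequence that attains the left side; we may let $N$ grow as fast as we please. By (\ref{eq:ergodic}) and
Lemmas~\ref{lem:tame} and~\ref{lem:seed}, conditioning on the tame paths in $\cG_{R_j}(0)$ gives an admissible
sequence at the scales $R_j$. Pass to a limit. It is a flow with $\Phi\le\beta$, so it satisfies
(\ref{eq:relaxed}). Hence $\Omega(c)<C\gamma$ on the interval $I=[T,2T]$, with $z=0$ and $c'=c^*$. Apply
Lemma~\ref{lem:restart} with $p=1-\gamma$. We find that, conditionally on an event of $P$-probability at least
$1-7\gamma$, the entropy of $\eta_t$ on $B_{rR_j}$ is at most $C\gamma$ per site. Superadditivity and Pinsker's
inequality give (\ref{eq:quenched}).

A sample of $\mu^N_0$ can be coupled with a sample $\omega$ of $\mu$ so that it extends $\omega$ with probability
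tending to one. Indeed, the seam of the torus misses $B_{2\sqrt N}$ with high probability, and the bound on $V$
follows from Markov's inequality. The law $\mu^N_t$ is translation invariant, so
$\|\mu^N_t|_W-\nu_{c^*}|_W\|_{\rm TV}\le\E\,{\rm dist}(t,\eta_0)$. Now apply (\ref{eq:quenched}) and Fatou's lemma,
and let $\gamma\to0$.
\end{proof}

\section{Conclusion}

We proved that an infinite system of reacting random walks finds the positive steady state of its invariant
polyhedron, although each relevant siphon offers it another invariant measure. Under the hypotheses of
Theorem~\ref{thm:Main}, the limit remembers only the conserved densities of the initial law. Our proof uses
compactness, and it gives no rate of convergence.

One case remains open: networks that are not atomic, have a relevant siphon, and have widely different jump
rates. An example is $A+B+E\leftrightarrows C+D+E$ together with $E\leftrightarrows2E$. We expect the theorem to
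hold there as well. Hypotheses (A) and (C) enter only through Theorem~\ref{thm:NoCoexistence}, so it would suffice
to prove that deterministic statement for all networks.

\begin{thebibliography}{99}

\bibitem{ACKK} D.~Anderson, D.~Cappelletti, M.~Koyama, and T.~Kurtz (2018), Non-explosivity of stochastically
modeled reaction networks that are complex balanced, Bull. Math. Biol. 80, 2561--2579.

\bibitem{ACK} D.~Anderson, G.~Craciun, and T.~Kurtz (2010), Product-form stationary distributions for deficiency
zero chemical reaction networks, Bull. Math. Biol. 72, 1947--1970.

\bibitem{ADS} D.~Angeli, P.~De Leenheer, and E.~Sontag (2007), A Petri net approach to the study of persistence in
chemical reaction networks, Math. Biosci. 210, 598--618.

\bibitem{Chen} M.-F.~Chen (2004), From Markov Chains to Non-Equilibrium Particle Systems, 2nd ed., World
Scientific, Singapore.

\bibitem{Craciun} G.~Craciun (2026), Toric differential inclusions and a proof of the global attractor conjecture,
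{\tt arXiv:1501.02860v3}.

\bibitem{TDS} G.~Craciun, A.~Dickenstein, A.~Shiu, and B.~Sturmfels (2009), Toric dynamical systems, J. Symbolic
Comput. 44, 1551--1565.

\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste (1996), Logarithmic Sobolev inequalities for finite Markov chains,
Ann. Appl. Probab. 6, 695--750.

\bibitem{DDL} W.-D.~Ding, R.~Durrett, and T.~Liggett (1990), Ergodicity of reversible reaction diffusion processes,
Probab. Theory Related Fields 85, 13--26.

\bibitem{EG} L.~Evans and R.~Gariepy (1992), Measure Theory and Fine Properties of Functions, CRC Press, Boca Raton.

\bibitem{FT} K.~Fellner and B.~Q.~Tang (2017), Convergence to equilibrium of renormalised solutions to nonlinear
chemical reaction-diffusion systems, {\tt arXiv:1708.01427}.

\bibitem{Fritz} J.~Fritz (1990), On the diffusive nature of entropy flow in infinite systems: remarks to a paper by
Guo--Papanicolau--Varadhan, Comm. Math. Phys. 133, 331--352.

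\bibitem{GS} T.~Gallay and S.~Slijep\v{c}evi\'c (2021), Diffusive relaxation to equilibria for an extended
reaction-diffusion system on the real line, {\tt arXiv:2106.15137}.

\bibitem{GPV} M.~Guo, G.~Papanicolaou, and S.~Varadhan (1988), Nonlinear diffusion limit for a system with nearest
neighbor interactions, Comm. Math. Phys. 118, 31--59.

\bibitem{HS} R.~Holley and D.~Stroock (1977), In one and two dimensions, every stationary measure for a stochastic
Ising model is a Gibbs state, Comm. Math. Phys. 55, 37--45.

\bibitem{Horn} F.~Horn (1974), The dynamics of open reaction systems, SIAM--AMS Proceedings 8, 125--137.

\bibitem{HJ} F.~Horn and R.~Jackson (1972), General mass action kinetics, Arch. Rational Mech. Anal. 47, 81--116.

\bibitem{Krengel} U.~Krengel (1985), Ergodic Theorems, de Gruyter, Berlin.

\bibitem{LH} J.~Liu and P.~Huang (2026), Global convergence of weakly reversible deficiency zero mass action systems,
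{\tt arXiv:2612.13307}.

\bibitem{Moser} J.~Moser (1964), A Harnack inequality for parabolic differential equations, Comm. Pure Appl. Math.
17, 101--134.

\bibitem{Mountford} T.~Mountford (1992), The ergodicity of a class of reversible reaction-diffusion processes,
Probab. Theory Related Fields 92, 259--274.

\bibitem{OpenAI} OpenAI (2026), Boundedness and persistence of weakly reversible mass-action systems, preprint,
{\tt github.com/openai/math}.

\bibitem{SS} A.~Shiu and B.~Sturmfels (2010), Siphons in chemical reaction networks, Bull. Math. Biol. 72,
1448--1463.

\end{thebibliography}
\end{document}
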